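# Write-Optimal Fourier Transforms with Asymmetric Read and Write Costs

Claude

*Autonomous unpublished manuscript*

## Abstract

When a write to memory costs $\omega$ times as much as a read, the best an algorithm can do is to write its output once and little else. For the Fourier transform this has appeared impossible in near-linear time. Blelloch, Fineman, Gibbons, Gu and Shun proved that evaluating the FFT network with $M$ words of symmetric memory costs $\Omega(\omega n\log n/\log(\omega M))$, however much is recomputed.

We show that this obstacle belongs to the network and not to the transform. The discrete Fourier transform of any length $n$ can be computed deterministically with $n+o(n)$ writes, $n^{1+o(1)}$ operations, and $M=O(1)$. Once $\omega\ge 2^{c\Lambda}$, where $\Lambda=\sqrt{\log n}\,(\log\log n)^2$ and $c$ is a constant, the total cost is $(1+o(1))\,\omega n$. This is the cost of copying the array, and it is optimal including the leading constant. The FFT network needs $\Omega(n^2/M)$ reads to achieve the same number of writes. For all $\omega\ge(\log n)^c$ we obtain the tradeoff $O(\omega n(1+\Lambda/\log\omega))$. The results extend to convolution and integer multiplication on ordinary $\Theta(\log n)$-bit words.

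## 1 Introduction

A fast Fourier transform rewrites its whole array many times. On a memory where writes are far more expensive than reads, these passes account for nearly all of its cost. How many of them are needed? Can extra reads replace them? Could a near-linear algorithm write the answer and almost nothing else?

Blelloch et al. [5] introduced the $(M,\omega)$-Asymmetric RAM (ARAM) to study such questions. It has a symmetric small-memory of $M$ words, and a large-memory in which a read costs $1$ and a write costs $\omega$. They showed that the FFT DAG has cost $\Theta(\omega n\log n/\log(\omega M))$. Hence, when $M=n^{o(1)}$, evaluating that DAG with $O(n)$ writes takes $n^{1+\Omega(1)}$ reads. They also showed that edit distance can be computed more cheaply than its DAG. Their work leaves open whether the discrete Fourier transform (DFT) can make better use of cheap reads than its DAG does.

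We show that it can, and that almost all of its writes can be removed. Table 1 lists the results. A write is *auxiliary* unless it is the final write of an output word. Throughout,
$$\Lambda=\sqrt{\log n}\,(\log\log n)^2 .$$

**Table 1: Summary of results († marks the main results). All upper bounds use $M=O(1)$.**

| problem | condition | bound | section |
|---|---|---|---|
| FFT DAG | at most $(1-\gamma)n$ auxiliary writes | $\Omega(\gamma^2n^2/M)$ reads | 3 |
| Walsh–Hadamard transform | $r$-local circuits | $\Omega(n\sqrt{\log n}/r)$ writes | 3 |
| DFT, convolution, integer multiplication | $O(n/\log n)$ auxiliary writes | $n\,2^{O(\Lambda)}$ operations† | 4–6 |
| DFT, convolution, integer multiplication | $\omega\ge(\log n)^c$ | time $O(\omega n(1+\Lambda/\log\omega))$† | 4–6 |
| DFT | $\omega\ge2^{c\Lambda}$ | time $(1+o(1))\,\omega n$† | 4–6 |

For the upper bounds, we express the transform through maps that can only raise a certain *height* of the array index. Almost all indices have height in a band of width about $\sqrt{\log n}$. We store the few intermediate values outside the band and recompute those inside it. A chain of recomputations is short because it soon leaves the band.

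For the lower bounds, we show that the FFT DAG behaves very differently. With $0.99n$ auxiliary writes, it needs as many reads as the naive quadratic algorithm, up to a constant factor. We also show that our tradeoff is nearly the best possible for circuits with the same locality as ours. We do not prove a matching lower bound for unrestricted algorithms when $\log\omega=o(\Lambda)$. The results are asymptotic, and the constants have not been optimized.

**Related Work.** The upper bound for the FFT DAG comes from [4, 5]. Carson et al. [7] proved that algorithms with bounded data reuse, including the usual FFT, cannot make asymptotically fewer writes than reads. Both lower bounds descend from the work of Hong and Kung [12].

The symmetric complexity of the DFT changed in 2026. OpenAI [14] obtained $O(n(\log n)^{1-\delta})$ exact complex operations for a fixed $\delta>0$. As reported in [17], their later work gives the logarithmic exponent $1/2$, with a lower bound of order $n\sqrt{\log n}$. Bounded-depth circuits have also been studied [18]. We use none of these results. Charging $\omega$ per operation gives cost $\omega n(\log n)^{1/2+o(1)}$, so we claim no improvement for polylogarithmic $\omega$. For $\log\omega=(\log n)^{\alpha}$ with $0<\alpha\le1/2$, our exponent of $\log n$ is $1/2-\alpha+o(1)$. The symmetric algorithm gives $1/2$, and the FFT DAG with $M=O(1)$ gives $1-\alpha$.

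The closest techniques come from matrix rigidity [15]. Alman and Williams [2] used concentration of Hamming weight to write the Walsh–Hadamard matrix as a sparse matrix plus one of low rank. Alman [1] and Kivva [13] treated general Kronecker products by factoring them and setting aside indices of atypical weight. We borrow that idea. Dvir and Liu [8] found such decompositions for Fourier and circulant matrices. A decomposition alone does not give a fast algorithm, since applying dense factors of rank $\rho$ takes $n\rho$ operations. We compute the low-rank part with only $o(n)$ stored values, and we arrange the rest in few enough layers to obtain the tradeoff.

We also use Yates's algorithm [16], pruned in the spirit of [3], and the classical reductions of Good [9] and Bluestein [6].

## 2 Model and Preliminaries

In the $(M,\omega)$-ARAM, the *ARAM cost* $Q$ charges $1$ for each read of large-memory and $\omega$ for each write to it. The *time* $T$ also charges for accesses to small-memory, so $Q\le T$. "Write" always means a write to large-memory. "Operations" counts every instruction once. Thus $T$ is $\omega$ times the number of writes, plus $O(1)$ per operation. The input starts in large-memory, and the output must be written there.

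Words have $\Theta(\log n)$ bits and support the usual arithmetic, including multiplication and division. For problems over $\mathbb C$ only, a word may also hold a complex number, field operations are exact, and two roots of unity whose orders depend only on $n$ are supplied. Logarithms are base 2, and $n$ is assumed sufficiently large.

Given an $n$-th root of unity $\alpha$, the DFT of $x$ is $y_s=\sum_{j<n}x_j\alpha^{js}$, for $0\le s<n$. For $n=2^k$, the Walsh–Hadamard matrix has entries $(-1)^{x\cdot y}$, for $x,y\in\{0,1\}^k$.

In a *linear circuit*, each non-input gate is a fixed linear combination of its predecessors.

A vector is *$\tau$-accessible* if a procedure returns any requested entry in $\tau\ge1$ operations, using $O(1)$ small-memory and no writes. A stored vector is $O(1)$-accessible.

We use Hoeffding's inequality [11] in the following form. If $Y$ is a sum of at most $k$ independent mean-zero variables, each confined to an interval of length 1, then $\Pr[|Y|\ge s]\le2e^{-2s^2/k}$.

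## 3 Lower Bounds

**FFT.** The FFT DAG on $n=2^k$ inputs has levels $0,\dots,k$, with exactly one path from each input to each output. A vertex at level $i$ is reached from $2^i$ inputs and reaches $2^{k-i}$ outputs. It therefore lies on exactly $n$ of the $n^2$ paths. As in [5], values are atomic, a vertex is computed from its predecessors, and recomputation is allowed.

**Theorem 1.** *Let $0<\gamma\le1$. Any evaluation of the FFT DAG with at most $(1-\gamma)n$ auxiliary writes makes at least $\gamma^2n^2/(10M)$ reads from large-memory.*

*Proof.* Every input must be read, so we may assume $5M/\gamma\le n$. Call an input–output path *clean* if none of its interior vertices is ever written. At least $\gamma n^2$ paths are clean.

Let $b=\lceil4M/\gamma\rceil\le5M/\gamma$. Split the computation into at most $2n/b$ consecutive pieces, each computing at most $b$ outputs for the first time.

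Fix a piece that makes $\rho$ reads, and a clean path to one of its outputs. Let $w$ be the last vertex of the path that is not computed during the piece. Its successor is computed during the piece. So $w$ is either in small-memory when the piece starts, or is read from large-memory during it.

The first case covers at most $Mn$ paths. In the second case $w$ is an input, because the path is clean, and this covers at most $b\rho$ paths. Summing over the pieces,
$$\gamma n^2\le(2n/b)Mn+b\cdot\text{reads}\le\gamma n^2/2+(5M/\gamma)\cdot\text{reads}.\qquad\square$$

The FFT DAG therefore costs at least $(2-o(1))\,\omega n$ whenever $\omega M=o(n)$. Our bound of $(1+o(1))\,\omega n$ beats it even when the DAG is given a polynomially large small-memory.

**Local circuits.** View the values written by a linear algorithm as the non-input gates of a circuit with unbounded fan-in. Call a circuit for the Walsh–Hadamard transform *$r$-local* if its gates can be labeled by strings in $\{0,1\}^k$ so that:

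- inputs and outputs carry their own indices;
- along each wire, the Hamming weight of the label changes by at most $r$.

**Theorem 2.** *For $1\le r\le\sqrt k$, an $r$-local circuit over $\mathbb C$ for the Walsh–Hadamard transform of order $n=2^k$ has $\Omega(n\sqrt k/r)$ non-input gates.*

*Proof.* Let $a=\lfloor k/2-\sqrt k\rfloor$. Take the submatrix with columns of weight at most $a$ and rows of weight at least $k-a$.

As functions of the row index, these columns form a basis for the multilinear polynomials of degree at most $a$. No nonzero such polynomial vanishes on all the chosen rows. To see this, substitute $x_i=1-y_i$ and let $y$ be the indicator of an inclusion-minimal monomial with nonzero coefficient. The submatrix thus has rank $\sum_{i\le a}\binom ki$, which is $\Omega(n)$ by the central limit theorem.

Strictly between $a$ and $k-a$ there are at least $\lfloor\sqrt k/r\rfloor$ disjoint runs of $r$ consecutive weights. Every path from a chosen input to a chosen output meets each run. Grouping paths by their first gate in a run shows that the rank is at most the number of gates in that run.

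Hence there are $\Omega(n\sqrt k/r)$ gates. At least half are non-inputs, since there are $n$ outputs. $\square$

## 4 Upper Bounds

Our algorithms have a parameter $\lambda$ with
$$\log\log n\le\lambda\le\frac{\log n}{(\log\log n)^3}.$$
Define $\Gamma$ by $\log\Gamma=\sqrt{\lambda\log n}\,(\log\log n)^{3/2}$. For $\lambda=\log\log n$ we have $\Gamma=2^\Lambda$.

**Theorem 3.** *There is a constant $c$ for which the following holds with $M=O(1)$. Consider any of these problems:*

- *the length-$n$ DFT over $\mathbb C$, or over $\mathbb Z/q\mathbb Z$ for a one-word modulus $q$;*
- *the convolution of two length-$n$ sequences of complex numbers or one-word integers;*
- *the product of two $n$-word integers.*

*(a) It can be solved deterministically with $O(n/2^\lambda)$ auxiliary writes and $n\,\Gamma^{O(1)}$ operations.*

*(b) If $\omega\ge(\log n)^c$, it can be solved deterministically in time $T=O(\omega n(1+\Lambda/\log\omega))$.*

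**Corollary 1.** *For a sufficiently large constant $c$ and $\omega\ge2^{c\Lambda}$, the optimal ARAM cost and the optimal time of the DFT are both $(1+o(1))\,\omega n$.*

*Proof.* Part (a) with $\lambda=\log\log n$ gives time $\omega n+O(\omega n/\log n)+n2^{O(\Lambda)}$. Writing the output already costs $\omega n$. $\square$

**Overview.** Consider first the transform $y(S)=\sum_{S'\subseteq S}v(S')$ on subsets of a $k$-element set. Yates's algorithm makes $k$ passes, and each dependency either keeps the set or adds one element.

Store only the values whose set size differs from $k/2$ by more than $t$, where $t$ is a suitable multiple of $\sqrt{k\log k}$. There are $o(2^k)$ such values over all passes. A path through unstored values adds at most $2t$ elements, so any value can be recomputed from $k^{O(t)}$ paths.

Two further steps are needed. For the tradeoff, we replace the $k$ passes by $O(t)$ layers (Section 5). We then reduce the DFT to transforms of this kind (Section 6). We begin with the circuits that both steps use.

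**Pinned circuits.** Let $X$ be an index set of size $N=\Theta(n)$. A *pinned circuit* with $D$ layers is a linear circuit of the following form.

- Its $N$ inputs form layer $0$, and its $N$ outputs form layer $D$.
- Every gate either is *pinned* or belongs to a layer. Each layer has at most $3N$ gates.
- Each predecessor of a gate in layer $\ell\ge1$ is pinned or lies in layer $\ell-1$.

Pinned gates may have any predecessors, provided the circuit is acyclic. Feeding one pinned circuit into another adds their numbers of layers and their numbers of pinned gates.

The circuit is *$\Delta$-explicit*, for an integer $\Delta>D$, if the following also hold.

- Gates have names $(g,x)$ with $0\le g<\Delta$ and $x\in X$, and wires go from smaller to larger $g$.
- Each gate has $\Delta$ slots for incoming wires, some possibly empty.
- In $\Delta$ operations, with $O(1)$ small-memory and no writes, one can tell whether a name is a gate, find its layer if it has one, and find the predecessor and coefficient in a given slot.

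We will always have $\Delta=(\log n)^{O(1)}$.

**Lemma 1.** *Take a $\Delta$-explicit pinned circuit with $D$ layers, $W$ pinned gates, and $D\log\Delta=O(\log n)$. Suppose its input is $\tau$-accessible. For any $1\le j\le D+1$, its output can be made $O(\tau\Delta^{j+2})$-accessible using $O(1)$ small-memory, at most $W+3N\lfloor D/j\rfloor$ writes, and*
$$O\big((W+N+ND/j)\,\tau\Delta^{j+2}\big)$$
*operations.*

*Proof.* Call a gate a *stop* if it is pinned or lies in a layer divisible by $j$. In particular, inputs are stops.

From any non-input gate, consider all backward walks that take at least one wire and end at the first stop they reach. By linearity, the gate's value is a sum over these walks. Each walk contributes the product of its coefficients times the value of its final stop.

The interior gates of a walk lie in consecutive layers, none divisible by $j$. So a walk has at most $j$ wires.

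To enumerate the walks, run through all strings of $j$ slot numbers. Follow each string until a stop is reached. Discard it if it selects an empty slot or if any unused digit is nonzero. Each walk is then counted once.

The string occupies $O(\log n)$ bits. The only other state is the starting gate, the current gate and position, a product, and a sum. Thus a gate is evaluated without writes in $O(\Delta^j(j\Delta+\tau))=O(\tau\Delta^{j+2})$ operations, once the earlier stops are available.

Reserve one address for each name. Scan the names in increasing order of $g$, evaluating and writing each non-input stop. Only addresses already written are read, so no initialization is needed. Apart from the evaluations, the scan takes $O(N\Delta^2)$ operations. Afterwards every output can be evaluated in the same way. $\square$

With $j=D+1$, only the pinned gates are written.

## 5 Kronecker Products

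In this section $\mathcal K$ is a commutative ring whose elements take $O(1)$ words and whose operations take $O(1)$ time. Let $A=A_1\otimes\cdots\otimes A_k$, where $A_i$ has order $p_i$ and $2\le p_i\le p$. We assume
$$N=\prod_ip_i=\Theta(n),\qquad p=O(\log n),\qquad k\log p=O(\log n).\tag{1}$$
The index set is $X=\prod_i\{0,\dots,p_i-1\}$. An index is held as one mixed-radix integer.

**Theorem 4.** *Suppose each $A_i$ is given as $L_iG_iU_i$, with $L_i$ unit lower triangular, $G_i$ diagonal, and $U_i$ unit upper triangular. Suppose also that inverses of $1,\dots,k$ in $\mathcal K$ are given. Then, with $M=O(1)$:*

*(a) If $v$ is $\tau$-accessible, then $O(n/2^\lambda)$ writes and $n\tau\Gamma^{O(1)}$ operations make $Av$ $\tau\Gamma^{O(1)}$-accessible.*

*(b) If $v$ is stored and $\omega\ge(\log n)^c$ for a sufficiently large constant $c$, then $Av$ can be stored in time $O(\omega n(1+\Lambda/\log\omega))$.*

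**Shears.** A *shear* is a matrix $I+E$ together with a coloring $\chi$ of its indices by $0$ and $1$, such that $E(a,b)=0$ unless $\chi(a)=1$ and $\chi(b)=0$. In particular $E^2=0$.

**Lemma 2.** *A unit triangular matrix of order at most $p$ is a product of $\beta=\lceil\log p\rceil$ shears, which can be found in $p^{O(1)}$ operations.*

*Proof.* Let $L$ be unit lower triangular. Obtain $L^{(b)}$ by keeping only the entries $(a,a')$ with $\lfloor a/2^b\rfloor=\lfloor a'/2^b\rfloor$. Then $L^{(0)}=I$ and $L^{(\beta)}=L$. So $L=S_{\beta-1}\cdots S_0$, where $S_b=L^{(b+1)}(L^{(b)})^{-1}$.

Each diagonal block of $S_b$ has the form
$$\begin{pmatrix}B_1&0\\B_2&B_3\end{pmatrix}\begin{pmatrix}B_1&0\\0&B_3\end{pmatrix}^{-1}=\begin{pmatrix}I&0\\B_2B_1^{-1}&I\end{pmatrix},$$
where the second half may be short or empty. Hence $S_b$ is a shear when each index is colored by its $b$-th bit. Inverting a unit triangular matrix needs no division.

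For upper triangular matrices, transpose and exchange the colors. $\square$

Since $(BC)\otimes(B'C')=(B\otimes B')(C\otimes C')$, the matrix $A$ is a product of one diagonal matrix and $2\beta$ Kronecker products of shears. Fix one such product,
$$R=(I+E_1)\otimes\cdots\otimes(I+E_k),$$
with colorings $\chi_1,\dots,\chi_k$.

**Heights.** Let $\hat E_i$ apply $E_i$ to coordinate $i$ and the identity to all other coordinates. Put $J=\sum_i\hat E_i$. The $\hat E_i$ commute and square to zero, so
$$R=\prod_{i=1}^k(I+\hat E_i)=\sum_{d=0}^k\frac{J^d}{d!}.\tag{2}$$
Each row of $J$ has at most $kp$ nonzero entries.

Let $\mu_i$ be the average of $\chi_i$. The *height* of $x\in X$ is
$$h(x)=\sum_{i=1}^k(\chi_i(x_i)-\mu_i).$$
If $J(y,x)\ne0$, then $h(y)=h(x)+1$.

Fix an integer $t\ge6$ with $2t+1\le k$. An index is *low* if $h(x)<-t$, *middle* if $|h(x)|\le t$, and *high* if $h(x)>t$. Low and high indices are *outer*. Write $v=v_{\rm mid}+v_{\rm out}$ for the corresponding split of a vector.

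Call $x$ *skewed* if some prefix or suffix of the sum defining $h(x)$ has absolute value at least $t/3$. Every outer index is skewed. By Hoeffding's inequality and a union bound, the set $Z$ of skewed indices satisfies
$$|Z|\le4k\,e^{-2t^2/(9k)}N.\tag{3}$$

**Going around the band.** The difficult part of $R$ carries low inputs to high outputs. In (2), these contributions cross the middle band in up to $k$ different terms, while we can afford only $O(t)$ layers. We compute them separately, changing coordinates in an order that keeps every intermediate index skewed.

**Lemma 3.** *There is a circuit with $2k(k+1)|Z|$ non-input gates, each of fan-in at most $p$, such that every outer entry of $Rv_{\rm out}$ is the sum of $k$ of its gates.*

*Proof.* For an outer index $x$, let $m(x)$ be the first position at which the prefix sum has absolute value at least $t/2$. Each term has absolute value at most 1, so this prefix sum has absolute value less than $t/2+1$. The remaining suffix sum therefore has absolute value greater than $t/2-1\ge t/3$. Consequently:

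> Any index that agrees with $x$ on all positions up to $m(x)$, or on all positions after $m(x)$, is skewed.

For $1\le a\le k$, let $v^a$ be the restriction of $v$ to the outer indices with $m(x)=a$. Run two sweeps on $v^a$.

- The *forward sweep* applies $I+\hat E_1,\dots,I+\hat E_k$, in that order.
- The *backward sweep* applies them in the reverse order.

After every step, discard all entries outside $Z$. Including its initial vector, each sweep has $(k+1)|Z|$ gates.

Without the discarding, each sweep has a single path from $x$ to $y$, with weight $R(y,x)$. In the forward sweep this path visits the indices $(y_1,\dots,y_i,x_{i+1},\dots,x_k)$. In the backward sweep it visits $(x_1,\dots,x_i,y_{i+1},\dots,y_k)$. In both cases $0\le i\le k$.

Let $x$ and $y$ be outer, with $m(x)=a$ and $m(y)=b$.

Suppose $b\le a$, and use the forward sweep. For $i\le a$, the index agrees with $x$ after position $a$. For $i>a$, it agrees with $y$ up to position $b$.

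Suppose $b>a$, and use the backward sweep. For $i\ge a$, the index agrees with $x$ up to position $a$. For $i<a$, it agrees with $y$ after position $b$.

In either case the whole path lies in $Z$. The choice of sweep depends only on $a$ and $y$, so the chosen sweep computes $(Rv^a)(y)$ exactly. Summing over $a$ gives $(Rv_{\rm out})(y)$. $\square$

**Going through the band.** Every remaining contribution starts or ends at a middle index. We handle these with (2).

**Lemma 4.** *The matrix $R$ has a pinned circuit with $2t+2$ layers and $O(k^2|Z|)$ pinned gates. Given tables of the shears, it is $\Delta$-explicit for some $\Delta=(\log n)^{O(1)}$.*

*Proof.* Let $v$ be the input. Every layer $1,\dots,2t$ contains a copy of the middle entries of $v$, taken from the previous layer. The circuit has three further parts.

*Middle outputs.* Apply Horner's rule to (2):
$$z_{k+1}=v,\qquad z_d=v+\tfrac1dJz_{d+1}\quad(d=k,\dots,1).$$
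Then $z_1=Rv$. Since $J$ raises height, a low entry of $z_d$ depends only on low entries. Make the low entries of all the $z_d$ pinned gates.

On the middle indices we run only the last $2t+1$ steps. Let $\tilde z_d$ equal $z_d$ on low indices. On middle indices, set
$$\tilde z_{2t+2}=0,\qquad\tilde z_d=v+\tfrac1dJ\tilde z_{d+1}\quad(d=2t+1,\dots,1).$$
No high entry occurs in these equations. For $d\le2t+1$, put the middle entries of $\tilde z_d$ in layer $2t+2-d$. Their predecessors are pinned or lie in the previous layer.

Let $\Pi$ be the projection onto the middle coordinates, and let $e_d=\Pi(z_d-\tilde z_d)$. Then $e_d=\frac1d\Pi Je_{d+1}$. The heights of two middle indices differ by at most $2t$, so $(\Pi J)^{2t+1}\Pi=0$. Hence $e_1=0$, and layer $2t+1$ holds the middle entries of $Rv$.

*Middle inputs to outer outputs.* Define
$$u_0=v_{\rm mid},\qquad u_d=\tfrac1dJu_{d-1}\quad(d=1,\dots,k).$$
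By (2), $Rv_{\rm mid}=\sum_du_d$. The vector $u_d$ is supported on heights at least $d-t$. It therefore vanishes on low indices, and also on middle indices when $d>2t$.

For $1\le d\le2t$, put the middle entries of $u_d$ in layer $d$. They depend only on the middle entries of $u_{d-1}$. Make the high entries of $u_1,\dots,u_k$ pinned gates. Each outer entry of $Rv_{\rm mid}$ is now zero or a sum of $k$ pinned gates.

*Outer inputs to outer outputs.* Include the circuit of Lemma 3, with all its non-input gates pinned.

Layer $2t+2$ holds the output. At a middle index it copies $\tilde z_1$. At an outer index it adds the at most $2k$ pinned gates that give $Rv_{\rm mid}$ and $Rv_{\rm out}$ there. Each layer contains at most three vectors, and there are $O(k^2|Z|)$ pinned gates.

It remains to check explicitness. The gates are entries of $O(k^2)$ vectors. Number these in the following topological order:

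1. the input;
2. the low parts of $z_{k+1},\dots,z_1$;
3. layers $1,\dots,2t+1$;
4. the high parts of $u_1,\dots,u_k$;
5. the sweeps;
6. the output layer.

Every gate has $O(kp)$ predecessors. Each has the same index as the gate or differs from it in one coordinate. Coefficients come from the shear tables and the inverses of $1,\dots,k$.

Finally, the height, membership in $Z$, and $m(x)$ are found by scanning the coordinates of $x$ with a running sum. After scaling by $N$, these sums are integers of $O(\log n)$ bits. So all queries take polylogarithmically many operations, $O(1)$ words, and no writes. $\square$

*Proof of Theorem 4.* Set $t=\lceil6\sqrt{k\lambda}\rceil$. By (1), $k=\Omega(\log n/\log\log n)$. Thus $\lambda=o(k)$, and $2t+1\le k$ for large $n$.

Compute and store the shears from Lemma 2. This takes polylogarithmically many operations and writes. Concatenate the $2\beta$ circuits from Lemma 4, with one further layer for $\bigotimes_iG_i$. A coefficient of that layer is a product of $k$ table entries.

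The result is a $\Delta$-explicit pinned circuit for $A$, with $\Delta=(\log n)^{O(1)}$. By (3) and $\lambda\ge\log\log n$, its number of pinned gates is
$$W=O(\beta k^3e^{-8\lambda}N)=O(n/2^\lambda).$$
By (1), its number of layers is
$$D=O\big(\sqrt{k\lambda}\,\log p\big)=O\big(\sqrt{\lambda\log n\log\log n}\big).$$
Hence $D\log\Delta=O(\log\Gamma)=O(\log n)$, and Lemma 1 applies.

For (a), take $j=D+1$. Then $\Delta^{j+2}=\Gamma^{O(1)}$, and only the $W$ pinned gates are written.

For (b), take $\lambda=\log\log n$, so that $D\log\Delta=O(\Lambda)$. Choose $c$ so that $\omega\ge\Delta^6$, and set
$$j=\min\{D+1,\ \lfloor\log\omega/\log\Delta\rfloor-2\}.$$
Then $\Delta^{j+2}\le\omega$ and $D/j=O(1+\Lambda/\log\omega)$. Applying Lemma 1 and then writing all outputs takes time $O(\omega N(1+D/j))$, as required. $\square$

For the Walsh–Hadamard transform we have $p=2$. With $\lambda=\log\log n$, the values written by Lemma 1 and the outputs form a $j$-local circuit with $O(n+n\sqrt{\log n\log\log n}/j)$ gates. For $j\le\sqrt{\log n}$, this is within a factor $O(\sqrt{\log\log n})$ of Theorem 2.

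## 6 Convolution, Fourier Transform and Integer Multiplication

We now prove Theorem 3. We reduce convolution to three Kronecker products, and the other two problems to convolution. The reductions must avoid writes as well, so they pass accessible vectors from one step to the next.

**Choosing the sizes.** Let $B=\lceil n^{1/12}\rceil$. Multiply the odd primes $3,5,7,\dots$ for as long as the product stays at most $2B$. Then multiply by the smallest $2^e$, with $e\ge1$, that brings the product to at least $2B$. Call the result $N_0$. We have $2B\le N_0\le4B$.

Chebyshev's estimates say that there are $O(s/\log s)$ primes up to $s$, and that their product is $2^{\Theta(s)}$. So we have used $O(\log n/\log\log n)$ primes. These primes and the first unused one are $O(\log n)$, and $2^e$ is less than twice that unused prime.

Thus $N_0$ is a product of pairwise coprime factors, each $O(\log n)$. List every factor twelve times to obtain $p_1,\dots,p_k$. These satisfy (1) with $N=N_0^{12}$. The Chinese remainder theorem gives
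$$(\mathbb Z/N_0\mathbb Z)^{12}\cong\prod_{i=1}^k\mathbb Z/p_i\mathbb Z.\tag{4}$$
With a table of polylogarithmic size, either direction of (4) takes polylogarithmically many operations and no writes.

**Choosing the ring.** We need a ring $\mathcal K$ and an element $\zeta$ such that:

- $\zeta^{N_0}=1$;
- $\zeta^a-1$ is a unit for $0<a<N_0$;
- $N_0$ and $1,\dots,k$ are units.

For complex inputs, take $\mathcal K=\mathbb C$ and a primitive $N_0$-th root of unity.

For integer inputs, we construct the ring. The twelve dimensions serve only to make this step cheap. Heath-Brown [10] proved that the least prime congruent to $1$ modulo $m$ is $O(m^{5.5})$. So there is a prime $P\equiv1\pmod{N_0}$ with $P=O(\sqrt n)$. Trial division finds it, and exhaustive search finds an element $\xi$ of order $N_0$ modulo $P$. Both searches take $O(n)$ operations and no writes.

The coefficients of the convolution have absolute value at most $C=n^{O(1)}$. Take the least $f$ with $P^f>2C$, and set
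$$\mathcal K=\mathbb Z/P^f\mathbb Z,\qquad\zeta=\xi^{P^{f-1}}.$$
Ring elements take $O(1)$ words, and each integer coefficient is determined by its residue.

Since $\xi^{N_0}\equiv1\pmod P$, we have $\zeta^{N_0}=1$ in $\mathcal K$. Also $\zeta\equiv\xi\pmod P$, and $P>N_0>k$. All the required units are therefore nonzero modulo $P$, and hence invertible in $\mathcal K$.

**Convolution.** Write the indices of the two input sequences in base $B$. The sequences become polynomials in twelve variables, of degree less than $B$ in each. Their product has degree at most $2B-2<N_0$ in each variable. It can thus be read off from a convolution $a*b$ over the group (4), where $a$ and $b$ are the zero-padded inputs.

Entry $s$ of the desired convolution is the sum of the product's coefficients at those $(e_0,\dots,e_{11})\in\{0,\dots,2B-2\}^{12}$ with $\sum_je_jB^j=s$. Each $e_j$ is determined modulo $B$ by the earlier ones. So there are at most $2^{12}$ terms, and they can be listed in constant time.

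Let $\zeta_i=\zeta^{N_0/p_i}$. Define matrices of order $p_i$ by $F_i(x,y)=\zeta_i^{xy}$ and $\bar F_i(x,y)=\zeta_i^{-xy}$. Put $F=\bigotimes_iF_i$ and $\bar F=\bigotimes_i\bar F_i$.

Because $\zeta_i^x-1$ is a unit for $0<x<p_i$, summing a geometric series gives $\bar F_iF_i=p_iI$. Therefore
$$a*b=N^{-1}\,\bar F\,(Fa\odot Fb),\tag{5}$$
where $\odot$ is the entrywise product.

Every leading principal minor of $F_i$ or $\bar F_i$ is a Vandermonde determinant in distinct powers of $\zeta_i$, and is therefore a unit. Gaussian elimination without pivoting supplies the factorizations required by Theorem 4. These factorizations and the inverses of $1,\dots,k$ take polylogarithmically many operations and writes.

For part (a), suppose the input sequences are $(\log n)^{O(1)}$-accessible. Then so are $a$ and $b$. Two applications of Theorem 4(a) make $Fa$ and $Fb$ $\Gamma^{O(1)}$-accessible. Their entrywise product is then $\Gamma^{O(1)}$-accessible with no further writes. A third application does the same for (5), and hence for the desired convolution.

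In total we make $O(n/2^\lambda)$ writes and $n\Gamma^{O(1)}$ operations. The access procedures are nested to constant depth, so $M=O(1)$ suffices. Finally, evaluate each output and write it once.

For part (b), store $a$, $b$ and each vector in (5), using Theorem 4(b) three times. The remaining work is $O(n)$ writes and $n(\log n)^{O(1)}$ operations. It costs $O(\omega n)$ when $c$ is large enough.

**Fourier transform.** The identity $js=\binom{j+s}2-\binom j2-\binom s2$ gives Bluestein's reduction. Define
$$a_{n-1-j}=x_j\alpha^{-\binom j2}\quad(0\le j<n),\qquad b_l=\alpha^{\binom l2}\quad(0\le l\le2n-2).$$
Then $y_s$ is $\alpha^{-\binom s2}$ times entry $n-1+s$ of the convolution of these two sequences.

Both sequences are $O(\log n)$-accessible by repeated squaring. Over $\mathbb Z/q\mathbb Z$, convolve their integer representatives and reduce the result modulo $q$.

In part (a) the convolution is only made accessible, and the $n$ values $y_s$ are the only further writes. In part (b) the additional work costs $O(\omega n)$.

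**Integer multiplication.** Convolve the two sequences of words. Then pass through the coefficients from least to most significant, keeping the carry in $O(1)$ words of small-memory and writing each word of the product once. In part (a), each coefficient is obtained from its access procedure and is never stored.

This completes the proof of Theorem 3. $\square$
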